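# Entropy of random walks on buildings of arbitrary type: Shannon's theorem, fluctuations and the logarithmic term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilch, Müller and Parkinson proved that isotropic walks of bounded range on Fuchsian buildings have an asymptotic entropy $h$, equal to the Green speed. We extend this to thick regular buildings of every Coxeter type under the optimal first moment condition, and prove the almost sure convergence that they left open. Under a second moment condition we prove an invariance principle and a law of the iterated logarithm for the information. For irreducible types we also prove that $H(X_n)=nh+\frac r2\log n+O(1)$, where $r$ is the dimension of the building in the affine case and $r=1$ otherwise. No group action is assumed.

## 1. Results

Let $(W,S)$ be a Coxeter system with $S$ finite and $W$ infinite. Write $1$ for the identity and $\ell$ for the length. Let $(\Delta,\delta)$ be a thick regular building of type $(W,S)$: each chamber has exactly $q_s$ neighbours of type $s$, where $2\le q_s<\infty$. The sphere $\{y:\delta(x,y)=w\}$ has $q_w=q_{s_1}\cdots q_{s_k}$ elements, where $w=s_1\cdots s_k$ is reduced.

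A probability measure $\mu$ on $W$ defines the *isotropic random walk* $(X_n)$ with transition matrix $P(x,y)=\mu(w)/q_w$, where $w=\delta(x,y)$. We start it at a chamber $o$ and, as in [GMP1], assume throughout that it is irreducible. The *retracted walk* $\bar X_n=\delta(o,X_n)$ is a Markov chain on $W$. Let $\bar P$ be its transition matrix and $\mu_n$ the law of $\bar X_n$. Put $G=\sum_nP^n$, $\bar G=\sum_n\bar P^n$, and
$$
\begin{aligned}
L_n&=\ell(\bar X_n),& I_n&=-\log P^n(o,X_n),& \Gamma_n&=-\log G(o,X_n),\\
Q_n&=\log q_{\bar X_n},& \bar I_n&=-\log\mu_n(\bar X_n),& \bar\Gamma_n&=-\log\bar G(1,\bar X_n).
\end{aligned}
$$
The Shannon entropies are $H(X_n)=\mathbb EI_n$ and $H(\bar X_n)=\mathbb E\bar I_n$.

### Previous results

For Fuchsian $W$ and finitely supported $\mu$, Gilch, Müller and Parkinson [GMP1] proved that $h=\lim H(X_n)/n$ and $\bar h=\lim H(\bar X_n)/n$ exist. They identified these as the almost sure limits of $\Gamma_n/n$ and $\bar\Gamma_n/n$, and showed that $h=\bar h+\lim Q_n/n$. They left open whether $I_n/n$ converges almost surely. To my knowledge, theirs is the strongest earlier entropy theorem for non-affine buildings without a group action.

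Laws of large numbers and central limit theorems for the *distance* are known for Fuchsian buildings [GMP2] and for vertex walks on affine buildings [P].

With a transitive group there is a general first-order entropy theory [KW, FT]. On countable groups, entropy equals Green speed [BP, BHM]. Central limit theorems for the Green distance are known, under further hypotheses on the step law, on hyperbolic and acylindrically hyperbolic groups [Bj, MS]. Gilch [G] recently proved one for the last-visit function on free products of graphs.

### New results

**Theorem A.** *Assume $\sum_w\ell(w)\mu(w)<\infty$.*

1. *There are constants $\mathsf v>0$, $h_q>0$, $\bar h\ge0$ and $h=\bar h+h_q$ such that, almost surely and in $L^1$,*
$$\frac{L_n}n\to\mathsf v,\qquad \frac{Q_n}n\to h_q,\qquad \frac{I_n}n,\ \frac{\Gamma_n}n\to h,\qquad \frac{\bar I_n}n,\ \frac{\bar\Gamma_n}n\to\bar h .$$
2. *Almost surely, for all large $n$,*
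$$\tfrac12\log n-C\le I_n-\Gamma_n=\bar I_n-\bar\Gamma_n\le5\log n .$$
3. *For $n\ge2$ we have $\frac12\log n-C\le H(X_n)-nh\le C\log n$. Moreover $H(\bar X_n)-n\bar h=H(X_n)-nh+O(1)$.*
4. *$\bar h=0$ if and only if $W$ has polynomial growth.*

By [dlH], $W$ has polynomial growth exactly when all its irreducible components are finite or affine.

**Theorem B.** *Assume $\sum_w\ell(w)^2\mu(w)<\infty$. Let $F_n$ be any of the six sequences above, and let $\lambda=\lim F_n/n$. There is $\sigma\ge0$ such that the process $(F_{\lfloor nt\rfloor}-nt\lambda)/\sqrt n$, $0\le t\le1$, converges weakly to $\sigma$ times standard Brownian motion, and almost surely*
$$\limsup_{n\to\infty}\frac{\pm(F_n-n\lambda)}{\sqrt{2n\log\log n}}=\sigma .$$
*Moreover $\sigma>0$ if and only if $\lambda>0$.*

**Theorem C.** *Assume $\sum_w\ell(w)^2\mu(w)<\infty$ and that $(W,S)$ is irreducible. Let $r=|S|-1$ if $W$ is affine, and $r=1$ otherwise. Then*
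$$H(X_n)=nh+\frac r2\log n+O(1),\qquad H(\bar X_n)=n\bar h+\frac r2\log n+O(1).$$

All three theorems go beyond [GMP1] already for bounded range walks on Fuchsian buildings. They also apply to the building of any Kac–Moody group over a finite field with infinite Weyl group.

The moment conditions in Theorems A and B are optimal. Without a first moment, $H(X_n)\ge H(X_1)\ge\mathbb EQ_1=\infty$. With a first moment, tightness of $(I_n-nh)/\sqrt n$ forces a second moment (Section 4).

The main idea is to turn the recent theorem of Chen and Hu [CH], that Lusztig's $\boldsymbol a$-function is bounded, into a uniform deviation inequality for random triangles in $\Delta$. A counting argument then shows that information is additive up to a logarithmic error. The almost sure convergence of $I_n/n$ alone can also be obtained from Liggett's form of the subadditive ergodic theorem [L], but we derive it from these finer estimates.

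**Conventions.** Constants $C$ depend only on $\Delta$ and $\mu$, and may change from line to line. We write $d$ for both gallery distance in $\Delta$ and word distance in $W$. Put $\Lambda=|S|+1$, so that a ball $B(x,R)$ in $W$ has at most $\Lambda^R$ elements. We use the standard bounds
$$H(Z)\le1+\log(1+\mathbb EZ),\qquad H(Z)\le\tfrac12\log\big(2\pi e(\operatorname{Var}Z+\tfrac1{12})\big),\tag{1}$$
for $Z$ with values in $\mathbb Z_{\ge0}$ and in $\mathbb Z$ respectively.

## 2. Walls and folds

Let $\Phi^+$ be the positive roots of the geometric representation of $W$, with its bilinear form $\langle\cdot,\cdot\rangle$. We identify positive roots with walls. Let
$$N(w)=\{\beta\in\Phi^+:w^{-1}\beta\in-\Phi^+\}$$
be the set of walls separating $1$ from $w$. Then $d(u,v)=|N(u)\triangle N(v)|$.

Write $\beta\preceq\gamma$ if every $N(w)$ containing $\gamma$ contains $\beta$. Two walls *cross* if $|\langle\beta,\gamma\rangle|<1$. We use three known facts.

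* **(F1)** $N(w)$ is a down-set for $\preceq$, and it contains every root that is a nonnegative combination of its elements. Also $\langle\beta,\gamma\rangle>-1$ for $\beta,\gamma\in N(w)$, since otherwise infinitely many roots would be such combinations.
* **(F2)** The relation $\preceq$ is a partial order, and $\beta,\gamma$ are comparable if and only if $\langle\beta,\gamma\rangle\ge1$ [BH].
* **(F3)** There is $\nu<\infty$ such that every family of pairwise crossing walls has at most $\nu$ elements [NR]; see also [CH].

Thus two elements of $N(w)$ either are comparable or cross. By Dilworth's theorem, $N(w)$ is a disjoint union of at most $\nu$ chains. A down-set of $N(w)$ is determined by how many elements it has in each chain.

**Lemma 1.** *For $x,w\in W$ and integers $R,k\ge0$,*
$$\#\{u\in B(x,R):|N(u)\setminus N(w)|\le k\}\le(2R+1)^\nu\Lambda^{2k}.$$

*Proof.* In each chain of $N(w)$, the numbers of elements of $N(u)$ and of $N(x)$ differ by at most $R$. So $N(u)\cap N(w)$ takes at most $(2R+1)^\nu$ values. Two admissible elements $u$ giving the same value are at distance at most $2k$. ∎

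Let $u\in W$ and let $s_1\cdots s_k$ be a reduced word. A *folded path* is a sequence $w_0=u,w_1,\dots,w_k$ in which each step is of one of three kinds:

* *forward:* $\ell(w_{i-1}s_i)>\ell(w_{i-1})$ and $w_i=w_{i-1}s_i$;
* *backward:* $\ell(w_{i-1}s_i)<\ell(w_{i-1})$ and $w_i=w_{i-1}s_i$;
* *fold:* $\ell(w_{i-1}s_i)<\ell(w_{i-1})$ and $w_i=w_{i-1}$.

The next lemma is the theorem of Chen and Hu [CH]. For completeness we give a short proof. It follows their strategy of reflecting part of a crossing family and adding the wall of the fold.

**Lemma 2.** *A folded path has at most $\nu$ folds.*

*Proof.* Let $\omega(x,y)\in[0,\nu]$ be the largest size of an antichain in $N(x)\cap N(y)$. We follow $\omega$ along the pairs $(x,y)=(w_i^{-1},s_{i+1}\cdots s_k)$.

Put $s=s_{i+1}$ and let $\alpha\in N(y)$ be its simple root. For every $z\in W$ we have $N(sz)\setminus\{\alpha\}=s(N(z)\setminus\{\alpha\})$. Hence $s$ is an order automorphism of $\Phi^+\setminus\{\alpha\}$. A step that is not a fold replaces $(x,y)$ by $(sx,sy)$. Since $\alpha\notin N(sy)$, it does not increase $\omega$.

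At a fold we have $\alpha\in N(x)$, and the new pair is $(x,sy)$. It suffices to prove that $\omega(x,y)\ge\omega(x,sy)+1$.

Write a largest antichain of $N(x)\cap N(sy)$ as $sE$. Then $E\subset N(y)\setminus\{\alpha\}$ is an antichain. Put $A=N(x)\cap N(y)$. For $\beta\in E$, applying (F1) in $N(y)$ and in $N(x)$ gives $|\langle\alpha,\beta\rangle|<1$. So $\alpha$ is incomparable with every element of $E\cup sE$. The formula $s\beta=\beta-2\langle\alpha,\beta\rangle\alpha$ and (F1) also give:

(a) If $\langle\alpha,\beta\rangle\ge0$, then $\beta\in A$. If $\langle\alpha,\beta\rangle\le0$, then $s\beta\in A$.

For distinct $\beta,\gamma\in E$, draw an arrow $\beta\to\gamma$ if $\beta\preceq s\gamma$, or equivalently $s\beta\preceq\gamma$. Since $N(x)$ and $N(y)$ are down-sets:

(b) If $\beta\to\gamma$, then both $\beta$ and $s\beta$ lie in $A$.

If $\beta\to\gamma$, then $\langle\beta,\gamma\rangle<1\le\langle\beta,s\gamma\rangle=\langle\beta,\gamma\rangle-2\langle\alpha,\beta\rangle\langle\alpha,\gamma\rangle$. Hence:

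(c) The function $\langle\alpha,\cdot\rangle$ has strictly opposite signs at the two ends of an arrow.

We claim that each connected component $K$ of this graph satisfies $K\subset A$ or $sK\subset A$. For an isolated vertex this is (a).

Suppose $K$ contains arrows $\beta\to\gamma\to\eta$. Then $\beta\preceq s\gamma\preceq\eta$, so $\beta=s\gamma=\eta$. A neighbour of $\gamma$ is comparable with $s\gamma=\beta$, and so equals $\beta$. Likewise $\gamma$ is the only neighbour of $\beta$. Thus $K=\{\beta,\gamma\}$, which lies in $A$ by (b).

In the remaining case every vertex of $K$ is a source or a sink. By (c) and connectedness, all sinks have the same sign. Now (a) for the sinks and (b) for the sources prove the claim.

For each component choose one of $K,sK$ that lies in $A$. If $\beta,\gamma$ lie in different components, each of $\beta,s\beta$ is incomparable with each of $\gamma,s\gamma$. So the chosen sets, together with $\alpha$, form an antichain in $A$ of size $|E|+1$. ∎

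## 3. Random triangles

Fix chambers $x,y$ with $\delta(x,y)=u$. Choose $z$ uniformly subject to $\delta(y,z)=v$, and put $w=\delta(x,z)$.

If $v=s_1\cdots s_k$ is reduced, we can generate $z$ from $y$ by moving successively to a uniform $s_i$-neighbour. By the building axioms and the gate property of panels [AB, Chapter 5], the Weyl distances from $x$ form a folded path from $u$ to $w$. Whenever step $i$ cannot be forward, it is backward with probability $1/q_{s_i}$ and a fold otherwise. In particular, the law $\kappa(u,v;\cdot)$ of $w$ depends only on $u$ and $v$.

Let $\mathsf f$ and $\mathsf b$ be the numbers of folds and backward steps. Then
$$D:=\ell(u)+\ell(v)-\ell(w)=\mathsf f+2\mathsf b,\qquad 0\le\log\frac{q_uq_v}{q_w}\le CD,\qquad d(u,w)\le\ell(v).\tag{2}$$
Only backward steps remove a wall from $N(\cdot)$. This observation, applied also to the reversed triangle $(z,y,x)$, gives
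$$|N(u)\setminus N(w)|\le D,\qquad|N(v^{-1})\setminus N(w^{-1})|\le D.\tag{3}$$

**Proposition 3 (uniform deviation inequality).** *Let $\theta=\frac12\log\frac32$. For all $u,v\in W$ we have $\mathbb Ee^{\theta D}\le3^\nu$.*

*Proof.* The running value of $(3/2)^{\mathsf b}(1/2)^{\mathsf f}$ is a supermartingale, because $\frac1q\cdot\frac32+(1-\frac1q)\frac12\le1$ for $q\ge2$. Lemma 2 therefore gives $\mathbb E(3/2)^{\mathsf b}\le2^\nu$. Hence $\mathbb Ee^{\theta D}\le(3/2)^{\nu/2}2^\nu\le3^\nu$. ∎

Let $T_w(x,y)=q_w^{-1}\mathbf 1\{\delta(x,y)=w\}$. The entry $(T_uT_v)(x,z)$ equals $\kappa(\delta(x,z),v^{-1};u)/q_u$, so it depends only on $\delta(x,z)$. It follows that $T_uT_v=\sum_w\kappa(u,v;w)T_w$. The transpose of $T_w$ is $T_{w^{-1}}$. So $P$ is doubly stochastic, and
$$\kappa(u,v;w)=\kappa(v^{-1},u^{-1};w^{-1}).\tag{4}$$
We also get $P^n=\sum_w\mu_n(w)T_w$, whence
$$I_n=\bar I_n+Q_n,\qquad\Gamma_n=\bar\Gamma_n+Q_n.\tag{5}$$

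For times $a\le b\le c$, the triple $(\delta(X_a,X_b),\delta(X_b,X_c),\delta(X_a,X_c))$ is independent of $(X_0,\dots,X_a)$ and has law
$$\mu_{b-a}(u)\,\mu_{c-b}(v)\,\kappa(u,v;w).\tag{6}$$
This is the only homogeneity of $\Delta$ that we use.

The retracted walk has $\bar P^n(u,w)=\sum_v\mu_n(v)\kappa(u,v;w)$. By (3) and Proposition 3, when it starts at any $y\in W$,
$$\mathbb P_y\big(|N(y)\setminus N(\bar X_n)|>k\big)\le3^\nu e^{-\theta k}\qquad(n,k\ge0).\tag{7}$$

Finally, $P$ is aperiodic. Indeed, the difference between the cyclic classes of $y$ and $x$ depends only on $\delta(x,y)$. Three mutually $s$-adjacent chambers show that this difference is zero when $\delta(x,y)=s$, so there is only one class. We may therefore fix $t_0\ge1$ such that $\mu_{t_0}$ is positive on $S\cup\{1\}$. For some $\varepsilon\in(0,1)$,
$$\bar P^{t_0j}(x,y)\ge\varepsilon^j\qquad\text{whenever }d(x,y)\le j.\tag{8}$$

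## 4. Information is almost additive

From now on $\mu$ has a finite first moment. For $a\le b$ and $w=\delta(X_a,X_b)$, put
$$L_{a,b}=\ell(w),\qquad Q_{a,b}=\log q_w,\qquad\bar I_{a,b}=-\log\mu_{b-a}(w),\qquad I_{a,b}=\bar I_{a,b}+Q_{a,b}.$$
In this section $F$ is one of these four arrays, so that $F_n=F_{0,n}$. Its *defect* is
$$\Psi^F(a,b,c)=F_{a,b}+F_{b,c}-F_{a,c}.$$
By (2), $\Psi^L=D$ and $0\le\Psi^Q\le CD$. The Chapman–Kolmogorov equation gives $\Psi^I\ge0$. Also
$$\mathbb P\big(\bar I_1>t+L_1\log(2\Lambda)\big)\le e^{-t}\sum_w(2\Lambda)^{-\ell(w)}\le2e^{-t}.$$
So all four arrays have finite $p$-th moments when $\mu$ does.

**Proposition 4.** *There is $C$ such that, for all $a<b<c$,*
$$\mathbb E\exp\Big(\frac{|\Psi^F(a,b,c)|}{C\log(c-a)}\Big)\le2.$$

*Proof.* By Proposition 3 and the inequalities above, it suffices to bound the upper tail of $\Psi^{\bar I}$. Let $(u,v,w)$ be the triple in (6). For an integer $k\ge1$ put $R=2^k(c-a)$, and let
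$$\Omega=\{D\le k,\ \ell(u)+\ell(v)\le R\}.$$
Proposition 3 and Markov's inequality give $\mathbb P(\Omega^c)\le Ce^{-\theta k}$.

By (3) and Lemma 1, for each $w$ at most $(2R+1)^{2\nu}\Lambda^{4k}$ pairs $(u,v)$ can occur on $\Omega$. Therefore
$$\mathbb E\big[e^{\Psi^{\bar I}}\mathbf 1_\Omega\big]\le\sum_{(u,v,w)\in\Omega}\mu_{c-a}(w)\kappa(u,v;w)\le(2R+1)^{2\nu}\Lambda^{4k}.$$
Markov's inequality now gives $\mathbb P\big(\Psi^{\bar I}>C(k+\log(c-a))\big)\le Ce^{-\theta k}$ for all $k\geq 1$. Since $c-a\ge2$, the proposition follows. ∎

### Means

For $F=L,Q,I$ the sequence $\mathbb EF_n$ is subadditive. So $\lambda=\lim\mathbb EF_n/n$ exists for all four arrays. This defines $\mathsf v,h_q,h,\bar h$, with $h=\bar h+h_q$. Telescoping gives
$$\mathbb EF_n-n\lambda=\sum_{l\ge0}2^{-l-1}\big(2\mathbb EF_{2^ln}-\mathbb EF_{2^{l+1}n}\big).\tag{9}$$
Each bracket is the mean of a defect. So $\mathbb EF_n-n\lambda=O(\log n)$ in general, and it is $O(1)$ for $L$ and $Q$. This proves Theorem A(3) apart from the lower bound.

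### Dyadic decomposition

We use the dyadic method of Mathieu and Sisto [MS]. A tilde denotes subtraction of the mean. For $m\ge0$ and $l\ge1$ set
$$\Sigma_m(n)=\sum_{0\le j<\lfloor n/2^m\rfloor}\tilde F_{j2^m,(j+1)2^m},\qquad M_l(n)=\sum_{0\le j<\lfloor n/2^l\rfloor}\tilde\Psi^F\big(j2^l,(j+\tfrac12)2^l,(j+1)2^l\big).$$
By (6), each of these sums has i.i.d. terms.

Let $n'=2^m\lfloor n/2^m\rfloor$. Cut $[0,n]$ into $[n',n]$ and the maximal dyadic subintervals of $[0,n']$. Then bisect the dyadic intervals until they have length $2^m$. This gives
$$\tilde F_n=\Sigma_m(n)-\sum_{l>m}M_l(n)+\tilde F_{n',n}-E_m(n),\tag{10}$$
where $E_m(n)$ is a sum of at most $1+\log_2n$ centred defects $\tilde\Psi^F(0,b,c)$ with $c\le n$.

By Proposition 4, a union bound and the Borel–Cantelli lemma, the largest such defect is $O(\log^2n)$. Hence
$$\max_{k\le n}|E_m(k)|=O(\log^3n)\quad\text{almost surely and in }L^2.\tag{11}$$

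Put $\phi(n)=\sqrt{2n\log\log(n+16)}$ and $M_l^*=\sup_{n\ge1}|M_l(n)|/\phi(n)$. We claim that
$$\Big\|\max_{k\le n}|M_l(k)|\Big\|_2\le Cl2^{-l/2}\sqrt n,\qquad\mathbb EM_l^*\le Cl2^{-l/2}.\tag{12}$$
The first bound is Doob's inequality.

For the second, divide the terms of $M_l$ by $Cl$ to obtain centred i.i.d. variables $\xi_j$ with $\mathbb Ee^{|\xi_j|}\le4$. Then $\mathbb Ee^{t\xi_j}\le e^{4t^2}$ for $|t|\le1$. Doob's inequality with $t=\pm\sqrt{2^{-i}\log(i+2)}$ gives
$$\mathbb P\Big(\max_{j\le2^i}|\xi_1+\dots+\xi_j|>x\sqrt{2^i\log(i+2)}\Big)\le2(i+2)^{4-x}.$$
Summing over $i\ge0$ and integrating over $x\ge6$ bounds $\mathbb E\sup_j|\xi_1+\dots+\xi_j|/\phi(j)$ by an absolute constant. Since $\phi(n)\ge2^{l/2}\phi(\lfloor n/2^l\rfloor)$, this proves (12).

In particular $\sum_lM_l^*<\infty$ almost surely. Taking $m=0$ in (10) gives
$$\tilde F_n-\Sigma_0(n)=O(\phi(n))\ \text{ almost surely},\qquad\|\tilde F_n-\Sigma_0(n)\|_2\le C\sqrt n.\tag{13}$$
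The law of large numbers for $\Sigma_0$ now yields $F_n/n\to\lambda$, almost surely and in $L^1$.

If $(I_n-nh)/\sqrt n$ is tight, then (13) for $F=I$ shows that $\Sigma_0(n)/\sqrt n$ is tight. For an i.i.d. sum this forces finite variance. As $I_1\ge L_1\log2$, this proves the necessity of the second moment stated in Section 1.

### Fluctuations

Suppose $\mu$ has a finite second moment. Then (13) gives
$$\operatorname{Var}L_n=O(n).\tag{14}$$
Let $\sigma_m^2=2^{-m}\operatorname{Var}F_{2^m}$. Bisecting $[0,2^{m+1}]$ and using Proposition 4 gives $|\sigma_{m+1}-\sigma_m|\le C(m+1)2^{-m/2}$. So $\sigma_m$ converges to some $\sigma$.

For fixed $m$, the theorems of Donsker and Hartman–Wintner apply to $\Sigma_m(n)$, with constant $\sigma_m$. The variables $\tilde F_{n',n}$ have only finitely many laws, all square integrable. By the Borel–Cantelli lemma they are almost surely $o(\sqrt n)$. Thus (10)–(12) give, for each $\eta>0$,
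$$\lim_{m\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\max_{k\le n}|\tilde F_k-\Sigma_m(k)|>\eta\sqrt n\Big)=0.$$
They also give, almost surely,
$$\Big|\limsup_{n\to\infty}\frac{\pm\tilde F_n}{\phi(n)}-\sigma_m\Big|\le\sum_{l>m}M_l^*.$$
Let $m\to\infty$, and recall that $\mathbb EF_n=n\lambda+O(\log n)$. This proves both limit laws of Theorem B for $L,Q,I,\bar I$.

## 5. The Green function

**Lemma 5.** *We have $\mathsf v>0$ and $h_q>0$. There is $\rho<1$ such that $P^n(x,y)\le C\rho^n$ for all $x,y,n$.*

*Proof.* Put $a_n=\mathbb Ee^{-\theta L_n}$. By (6) and Proposition 3, $a_{n+m}\le3^\nu a_na_m$.

An irreducible doubly stochastic chain on an infinite set is not positive recurrent. So $P^n(o,y)\to0$ for each $y$. Since balls are finite, $a_n\to0$. Choosing $k$ with $3^\nu a_k<1$ and iterating, we get $a_n\le C\rho^n$ with $\rho<1$.

Jensen's inequality gives $\mathsf v>0$, and $h_q\ge\mathsf v\log2$. Finally $\mu_n(w)/q_w\le\mu_n(w)e^{-\theta\ell(w)}\le a_n$. ∎

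**Lemma 6.** *For all $n\ge1$,*
$$P^n(x,y)\le Cn^{-1/2}G(x,y),\qquad\|P^n(o,\cdot)-P^{n+t_0}(o,\cdot)\|_{TV}\le Cn^{-1/2}.$$

*Proof.* Write $P^{t_0}=(1-p)\,\mathrm{Id}+p\,\Pi$, with $0<p<1$ and $\Pi$ stochastic. Let $b_m$ be the binomial law with parameters $m,p$. For $n=i+t_0m$ with $0\le i<t_0$,
$$P^n=\sum_kb_m(k)P^i\Pi^k.$$
Since $\sum_mb_m(k)=1/p\ge1$, we have $G\ge\sum_kP^i\Pi^k$ entrywise. The first bound follows from $\max_kb_m(k)\le C(m+1)^{-1/2}$. The second follows because, by unimodality, $\|b_m-b_{m+1}\|_{TV}=p\max_kb_m(k)$. ∎

*Proof of Theorem A(1)–(3).* The equality in A(2) is (5), and its lower bound is Lemma 6. For the upper bound we truncate the Green function at time $n^2$, as in [BP, GMP1]. The variable
$$V_n=\sum_{m\le n^2}\frac{P^m(o,X_n)}{P^n(o,X_n)}$$
has mean at most $n^2+1$. So almost surely $V_n\le n^4$ for all large $n$. By Lemma 5,
$$e^{I_n-\Gamma_n}\le V_n+C\rho^{n^2}e^{I_n}.$$
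The last term tends to zero almost surely, because $I_n=O(n)$. This proves A(2).

By A(2), the almost sure limits and both limit laws of Theorem B pass from $I,\bar I$ to $\Gamma,\bar\Gamma$. Convergence in $L^1$ passes too, because the bound $0\le I_n-\Gamma_n\le I_n+\log G(o,o)$ makes $(I_n-\Gamma_n)/n$ uniformly integrable. This completes A(1).

The probability of hitting $y$ from $x$ is $G(x,y)/G(o,o)$, and hitting probabilities are supermultiplicative. So $\mathbb E\Gamma_n+\log G(o,o)$ is subadditive in $n$. By Fekete's lemma it is at least $nh$. Lemma 6 now gives
$$H(X_n)\ge\mathbb E\Gamma_n+\tfrac12\log n-C\ge nh+\tfrac12\log n-C.$$
This completes A(3). ∎

## 6. Positivity

*Proof of Theorem A(4).* If $W$ has polynomial growth, then (1) and Jensen's inequality give
$$H(\bar X_n)\le H(L_n)+C\,\mathbb E\log(2+L_n)=O(\log n).\tag{15}$$
So $\bar h=0$.

Suppose $W$ does not have polynomial growth. Fix an integer $k$ with $3^\nu e^{-\theta k}\le\frac12$. Then fix $R$ with $(2R+1)^\nu\Lambda^{2k}\le\frac14|B(1,R)|$, and put $t=t_0R$. Given $x\in W$ and $j\ge0$, set
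$$\pi=\bar P^{t+j}(x,\cdot),\qquad\pi_y=\bar P^j(y,\cdot),\qquad\Omega_y=\{w:|N(y)\setminus N(w)|\le k\}.$$
By (7), $\pi_y(\Omega_y)\ge\frac12$ for every $y$.

By Lemma 1, each $w$ lies in $\Omega_y$ for at most a quarter of the points $y\in B(x,R)$. So some $y\in B(x,R)$ has $\pi(\Omega_y)\le\frac14$. For this $y$, Pinsker's inequality gives $\mathrm{KL}(\pi_y\|\pi)\ge\frac18$. By (8),
$$\sum_y\bar P^t(x,y)\,\mathrm{KL}(\pi_y\|\pi)\ge\varepsilon^R/8.$$
The left side is the mutual information between $\bar X_t$ and $\bar X_{t+j}$ for the chain started at $x$. The Markov property now gives
$$H(\bar X_{nt})=\sum_{i=1}^n\Big(H(\bar X_{nt}\mid\bar X_{(i-1)t})-H(\bar X_{nt}\mid\bar X_{it})\Big)\ge n\varepsilon^R/8.$$
Thus $\bar h>0$. ∎

*End of the proof of Theorem B.* The case $\lambda=0$ occurs only for $\bar I,\bar\Gamma$, with $W$ of polynomial growth. Then (15) and $\bar I_n\ge0$ give $\sigma=0$.

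Suppose $\lambda>0$ and $\sigma=0$. By A(2) we may assume that $F$ is $L,Q,\Gamma$ or $\bar\Gamma$. Then $F_n=f(X_n)$ for a function $f$ that does not depend on $n$.

Put $n_*=n+t_0\lfloor\eta\sqrt n\rfloor$. For a small fixed $\eta>0$, Lemma 6 shows that the laws of $X_n$ and $X_{n_*}$ are at total variation distance at most $\frac12$. But in probability
$$\frac{f(X_n)-n\lambda}{\sqrt n}\to0,\qquad\frac{f(X_{n_*})-n\lambda}{\sqrt n}\to t_0\eta\lambda>0.$$
This is a contradiction. ∎

## 7. Proof of Theorem C for non-affine types

Here $W$ is irreducible, infinite and non-affine. We show that, given $\bar X_{2n}$, the length of $\bar X_n$ determines $\bar X_n$ up to bounded entropy. The geometric input is a version of the well-separated walls familiar from cube complexes.

**Lemma 7.** *There are a half-space $\mathfrak h\subset W$ and $g\in W$ such that $g\mathfrak h\subsetneq\mathfrak h$, and only finitely many walls cross the boundary walls of both $\mathfrak h$ and $g\mathfrak h$.*

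*Proof.* The Davis complex of $W$ is a proper CAT(0) space. Its walls form a locally finite family of closed convex sets, and two distinct walls cross exactly when they meet. By Caprace and Fujiwara [CF, §4], $W$ contains a rank-one isometry $a$ of this space.

An axis of $a$ is unbounded, so some wall $Z$ strictly separates two of its points. The closure of $Z$ in the visual compactification contains neither endpoint of the axis. Otherwise, by convexity, $Z$ would contain a ray of the axis through one of those two points.

We use two standard properties of rank-one isometries [Ba, Lemmas III.3.1 and III.3.3]. First, the endpoints of the axis have disjoint neighbourhoods $U^\pm$ such that all geodesics from $U^-$ to $U^+$ meet a fixed ball. Second, $a$ has north–south dynamics on the compactification.

For large $m$, therefore, $Z_0=a^{-m}Z\subset U^-$ and $Z_1=a^mZ\subset U^+$. These two walls are disjoint. Any wall meeting both meets the fixed ball, so there are only finitely many such walls.

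Let $\mathfrak h_1\subsetneq\mathfrak h_0$ be half-spaces bounded by $Z_1,Z_0$, and let $r_1,r_0$ be the corresponding reflections. Put $g=r_1r_0$ and $\mathfrak h=\mathfrak h_0$. Then $g\mathfrak h=r_1\mathfrak h_0^c\subset r_1\mathfrak h_1^c=\mathfrak h_1$. A wall meeting both $Z_0$ and $gZ_0=r_1Z_0$ must meet $Z_1$, which separates them. ∎

Let $m_0$ be the number of walls in Lemma 7. Call a chain $\gamma_1\prec\dots\prec\gamma_j$ *separated* if, for each $i$, at most $m_0$ walls cross both $\gamma_i$ and $\gamma_{i+1}$.

**Lemma 8.** *There is an integer $c_0$ with the following property. For every $x\in W$ and $j\ge1$ there is $y=y_j(x)\in B(x,c_0j)$ such that $N(y)\setminus N(x)$ contains a separated chain of $2j$ walls.*

*Proof.* After translating $\mathfrak h$ and conjugating $g$, we may assume $1\in\mathfrak h\setminus g\mathfrak h$. Then $xg^k\in xg^i\mathfrak h$ exactly when $i\le k$.

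If $1\notin xg\mathfrak h$, take $y=xg^{2j}$ and the walls of $xg^i\mathfrak h$ for $1\le i\le2j$. Otherwise $1\in x\mathfrak h$, and we take $y=xg^{-2j}$ and the walls of $xg^{-i}\mathfrak h$ for $0\le i<2j$. So $c_0=2\ell(g)$ works. ∎

**Proposition 9.** *We have $\sup_nH(\bar X_n\mid\bar X_{2n},L_n)<\infty$.*

*Proof.* Put $u=\bar X_n$, $w=\bar X_{2n}$, $A=N(u)\cap N(w)$ and $K=|N(u)\setminus N(w)|$. Then $|A|=\ell(u)-K$, and $\mathbb EK\le C$ by (7). Given $A$ and $K$, there are at most $\Lambda^{2K}$ choices for $u$. Hence
$$H(u\mid w,\ell(u))\le H(K)+H(A\mid w,|A|)+2\log\Lambda\cdot\mathbb EK\le H(A\mid w,|A|)+C.$$

Let $J$ be the maximum of $|A\setminus A'|$ over down-sets $A'\subset N(w)$ with $|A'|=|A|$. Counting chain by chain, there are at most $(2J+1)^\nu$ such down-sets. It therefore suffices to bound $\mathbb E\log(2J+1)$ uniformly in $n$.

*Step 1: if $A\setminus N(x)$ contains a separated chain $\gamma_1\prec\dots\prec\gamma_j$ with $j\ge m_0+3$, then $J\le m_0+d(x,u)$.*

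A wall of $N(w)$ that does not cross both $\gamma_i$ and $\gamma_{i+1}$ is comparable with one of them. It is therefore either $\prec\gamma_{i+1}$ or $\succ\gamma_i$.

Let $A'$ be a down-set of $N(w)$ with $|A'|=|A|$. If $\gamma_2\notin A'$, then $A'$ contains no wall $\succ\gamma_2$. This would give
$$|A'|\le\#\{\beta:\beta\prec\gamma_3\}+m_0<\#\{\beta:\beta\prec\gamma_3\}+j-2\le|A|.$$
So $\gamma_2\in A'$, and $A\setminus A'$ contains no wall $\prec\gamma_2$. All but at most $m_0$ of its walls are then $\succ\gamma_1$. These walls lie in $N(u)\setminus N(x)$, since $\gamma_1\notin N(x)$. This proves Step 1.

*Step 2: the walk creates such a chain shortly before time $n$.*

Fix $j\ge m_0+3$. Put $t=t_0c_0j$ and $\tau_j=t\lceil j\varepsilon^{-c_0j}\rceil$. We claim that, with probability at least $1-Ce^{-\theta j/2}$,
$$J\le m_0+\sum_{\max(0,n-\tau_j)<i\le n}d(X_{i-1},X_i).\tag{16}$$
If $\tau_j>n$, this always holds, since $J\le\ell(u)$.

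Otherwise divide $[n-\tau_j,n]$ into blocks of length $t$. Call a block *successful* if the retracted walk begins it at some $x$ and ends it at $y_j(x)$. By (8), some block is successful with probability at least $1-e^{-j}$.

The end of the first successful block is a stopping time. Let $x$ and $y=y_j(x)$ be the positions at the beginning and end of that block. By the Markov property and (7), except with probability $2\cdot3^\nu e^{-\theta j/2}$, both $N(y)\setminus N(u)$ and $N(y)\setminus N(w)$ have at most $j/2$ elements.

In that case $A$ contains at least $j$ walls of the chain from Lemma 8. Being a down-set, it contains the first $j$. Step 1 and the last inequality of (2) give (16).

By (16) and Markov's inequality, $\mathbb P(J>m_0+e^j\tau_j)\le Ce^{-\theta j/2}$. Since $\log\tau_j=O(j)$, the variable $\log(2J+1)$ has exponential tails, uniformly in $n$. ∎

Now let $(u,v,w)$ be the triple (6) for the times $0,n,2n$. By (4), $(v^{-1},u^{-1},w^{-1})$ is distributed as the corresponding triple for the measure $z\mapsto\mu(z^{-1})$. That measure defines the transposed walk, which is also irreducible. So Proposition 9 bounds both $H(u\mid w,\ell(u))$ and $H(v\mid w,\ell(v))$.

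The variables $u,v$ are independent, and $\ell(v)=\ell(w)-\ell(u)+D$. Therefore
$$
\begin{aligned}
2H(\bar X_n)-H(\bar X_{2n})&=H(u,v)-H(w)\le H(u,v\mid w)\\
&\le H(\ell(u))+H(D)+H(u\mid w,\ell(u))+H(v\mid w,\ell(v))\\
&\le\tfrac12\log n+C.
\end{aligned}
$$
The last line also uses (1), (14) and Proposition 3. Inserting this bound in (9) gives $H(\bar X_n)-n\bar h\le\frac12\log n+C$. Together with Theorem A(3), this proves Theorem C for non-affine types. ∎

## 8. Proof of Theorem C for affine types

Now $W$ acts on $\mathbb R^r$, and we identify its elements with alcoves. Its translation subgroup $\mathcal T\cong\mathbb Z^r$ is normal and of finite index. By Theorem A(3) and A(4), it suffices to prove that $H(\bar X_n)=\frac r2\log n+O(1)$. We compare $\bar X_n$ with a translation-invariant chain, using positively folded galleries as in [GL].

Fix $z\in\mathcal T$ parallel to no wall. For all large $j$, we have $\ell(z^jxs)>\ell(z^jx)$ exactly when the step from $x$ to $xs$ crosses its wall in the direction of $z$. Hence, for fixed $x,v$, the law
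$$\kappa_\infty(x,v;y)=\kappa(z^jx,v;z^jy)$$
does not depend on $j$ once $j$ is large. It is produced by the folding procedure of Section 3, with "forward" now meaning "in the direction of $z$". Lemma 2 and Proposition 3 still apply, so $\mathsf f\le\nu$ and $\mathbb E\mathsf b\le C$.

By dominated convergence,
$$\lim_{j\to\infty}\bar P^n(z^jx,z^jy)=\sum_v\mu_n(v)\kappa_\infty(x,v;y).$$
These limits are stochastic matrices, so the Chapman–Kolmogorov equations pass to the limit. They are therefore the powers $P_\infty^n$ of a single matrix. This matrix satisfies (8) and is invariant under left translation by $\mathcal T$. Let $(Y_n)$ be the corresponding chain, started at $1$.

*Step 1: $H(Y_n)=H(\bar X_n)+O(1)$.*

Draw $v$ from $\mu_n$ and take a reduced word $v=s_1\cdots s_k$. Run the new folding procedure from $y_0=1$, obtaining $y_1,\dots,y_k$. Then $y_k$ has the law of $Y_n$.

Write $y_i=g_is_1\cdots s_i$, so that $g_0=1$. The element $g_i$ changes only at folds. At a fold, $g_i=r_Zg_{i-1}$, where $r_Z$ is the reflection in the wall $Z$ between $y_{i-1}$ and $y_{i-1}s_i$.

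For this fold, let $\operatorname{ht}(x)$ be the signed number of walls parallel to $Z$ that separate $1$ from $x$, counted positively in the direction of $z$. Only backward steps decrease it, so $\operatorname{ht}(y_{i-1})\ge-\mathsf b$.

The gallery $g_{i-1},\,g_{i-1}s_1,\dots,\,g_{i-1}s_1\cdots s_i$ is minimal, so it crosses walls parallel to $Z$ in one direction only. Its last step crosses $Z$ against the direction of $z$. Hence $\operatorname{ht}(y_{i-1})\le\operatorname{ht}(g_{i-1})\le\ell(g_{i-1})$.

Thus $Z$ lies within Euclidean distance $C(1+\mathsf b+\ell(g_{i-1}))$ of the base alcove, and
$$\ell(g_i)\le C\big(1+\mathsf b+\ell(g_{i-1})\big).$$
There are at most $\nu$ folds, so $\ell(g_k)\le C(1+\mathsf b)$. Therefore $y_kv^{-1}=g_k$ has bounded mean length. By (1) and $|B(1,R)|\le\Lambda^R$, it has bounded entropy. Since $|H(y_k)-H(v)|\le H(y_kv^{-1})$, Step 1 follows.

*Step 2: $H(Y_n)\le\frac r2\log n+C$.*

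Write $Y_n=\zeta_nc_n$, with $\zeta_n\in\mathcal T$ and $c_n$ in a finite set of coset representatives. By (8), $(c_n)$ is an irreducible aperiodic finite Markov chain. Given the past, the law of $(\zeta_{n+1}-\zeta_n,c_{n+1})$ depends only on $c_n$, and the increment has a finite second moment.

The covariances of the increments therefore decay geometrically. So each of the $r$ coordinates of $\zeta_n$ has variance $O(n)$. Now apply (1).

*Step 3: $H(Y_n)\ge\frac r2\log n-C$.*

Let $U$ be the transition matrix of left multiplication by a uniform element $\zeta\in\{0,1\}^r\subset\mathcal T$. It commutes with $P_\infty$, and the entries of $U^k$ are at most $C(k+1)^{-r/2}$.

Translations have finite conjugacy classes, so $d(x,\zeta x)=\ell(x^{-1}\zeta x)$ is bounded uniformly in $x$. By (8) we can write
$$P_\infty^t=pU+(1-p)\Pi$$
for some $t\geq1$, some $p\in(0,1)$ and some stochastic matrix $\Pi$. This $\Pi$ commutes with $U$.

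Let $b_m$ again be the binomial law with parameters $m,p$. For $n=i+tm$ with $0\le i<t$,
$$P_\infty^n=\sum_kb_m(k)\,P_\infty^i\Pi^{m-k}U^k.$$
Hence every entry of $P_\infty^n$ is at most
$$C\sum_kb_m(k)(k+1)^{-r/2}\le Cn^{-r/2}.$$
This proves Step 3. The three steps together complete the proof of Theorem C. ∎
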